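\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[H\"older stability in Tingley's problem]{H\"older stability in Tingley's problem for arbitrary Banach spaces, and rigidity of nearly round convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04, Secondary 46B20, 39B82, 52A21}
\keywords{Tingley's problem; approximate isometries; stability; convex bodies}

\begin{abstract}
Let $f:S(X)\to S(Y)$ be a map between the unit spheres of two real Banach spaces which changes distances by at most $\eps$ and has $\eps$-dense range. We prove that, on the unit ball, the radial extension of $f$ preserves distances up to $C\eps^{1/4}\log^{1/2}(10/\eps)$ and is additive up to $C\eps^{1/4}\log^{3/2}(10/\eps)$, where $C$ is an absolute constant. The case $\eps=0$ is the recent positive solution of Tingley's problem, which thus receives a proof without ultrapowers or fixed point theorems. We also find an absolute constant $\Lambda_0>1$ with the following property: if each of two convex bodies lies between concentric balls of radii $1$ and $\Lambda_0$, then every surjective isometry between their boundaries extends to an affine isometry of the ambient Banach spaces.
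\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be real Banach spaces with unit spheres $S(X)$ and $S(Y)$. \emph{Tingley's problem} \cite{Ting} is the question whether each surjective isometry $f:S(X)\to S(Y)$ is the restriction of a linear isometry. The only candidate is the \emph{radial extension}
$$F(0)=0,\qquad F(x)=\|x\|\,f(x/\|x\|)\quad(x\neq0).$$
For isometries between closed unit balls, or between convex bodies, the extension is provided by a theorem of P. Mankiewicz \cite{Mank}.\smallskip

For many years the problem was solved one class of spaces at a time. A.M. Peralta and R. Tanaka \cite{PeTa} settled it for compact C$^*$-algebras, and for weakly compact JB$^*$-triples of rank at least $5$ without summands of rank at most $3$. The rank conditions were removed in \cite{FePe}, and arbitrary target spaces were allowed in \cite{Pe}. M. Mori and N. Ozawa treated unital C$^*$-algebras \cite{MoOz}, and T. Banakh two-dimensional spaces \cite{Ban}. Finally, a preprint of OpenAI dated September 2026 \cite{OAI} gave a positive answer for all Banach spaces.\smallskip

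Much less is known about maps which preserve distances only up to an error $\eps$. For surjections between whole spaces there are the stability theorems of J. Gevirtz \cite{Gev} and of M. Omladi\v{c} and P. \v{S}emrl \cite{OmSe}. For spheres, the results known to us concern special spaces; see R. Liu and L. Zhang \cite{LiZh}, and I.A. Vestfrid \cite{Ves} for $\ell_2^n$ and $\ell_\infty^n$. Applying \cite{OAI} to ultraproducts shows that the error of $F$ tends to zero with $\eps$, but gives no rate. The proof in \cite{OAI} relies on exact equality in the triangle inequality, on Darbo's fixed point theorem, and on strict inequalities with no uniform margin.\smallskip

This paper supplies a power rate which is independent of the spaces. The main result (see Theorem \ref{t main}) states that, if $f$ changes distances by at most $\eps$ and has $\eps$-dense range, then on the unit ball $F$ is isometric and additive up to $C\eps^{1/4}$ times a power of $\log(10/\eps)$, with $C$ absolute. Taking $\eps=0$ recovers the theorems of \cite{PeTa} and \cite{OAI}, neither of which is used in the proof. It follows that the Gromov--Hausdorff distance between two unit spheres controls the distance between the balls, and that in finite dimensions $f$ is close to a linear map (Corollaries \ref{c GH} and \ref{c finite}). In infinite dimensions the latter conclusion fails, even in Hilbert space.\smallskip

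The method also goes beyond \cite{OAI} for exact isometries. Theorem \ref{t bodies} shows that the spheres may be replaced by the boundaries of arbitrary convex bodies within a fixed factor of the unit balls. The bodies need not be symmetric, and nothing is assumed about their interior points. Affine rigidity of convex boundaries in finite dimensions is the subject of a recent preprint of J. Nakamura and R. Tanaka \cite{NaTa}, so we claim novelty for Theorem \ref{t bodies} only in infinite dimensions.\smallskip

Two ideas are taken from \cite{OAI}. One is to study the largest value of $\|f(x)-tf(w)\|-\|x-tw\|$. The other is that an extremal value is passed on, with the opposite sign, to the other end of a chord. The new ingredients are as follows. We let the two radii vary independently and compare the resulting function of two variables with a hyperboloid. We then follow a finite chain of chords, instead of looking for a fixed one, and show that a second difference of the norm decreases along the chain until it would become negative. We do not know whether the exponent $1/4$ is optimal; the paper ends with this question and a related one.

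\section{Chords and comparison functions in Tingley's problem}

All Banach spaces are real and non-zero; complex spaces, such as C$^*$-algebras and JB$^*$-triples, are regarded as real ones. The closed unit ball of $X$ is denoted by $X_1$. We write $z_+=\max\{z,0\}$ and
$$\omega(0)=0,\qquad \omega(\eps)=\eps^{1/4}\log^{1/2}(10/\eps)\quad(0<\eps\le3).$$

\subsection{Nearly round surfaces and the defect function}

For $\Lambda\geq1$, a \emph{$\Lambda$-sphere} in $X$ is the boundary $S$ of a closed convex set $K$ with $X_1\subseteq K\subseteq\Lambda X_1$. The Minkowski functional $j$ of $K$ is sublinear, $j\le\|\cdot\|$, and $S=\{j=1\}$. Hence
\begin{equation}\label{e depth}
1\le\|x\|\le\Lambda,\qquad \|x-tw\|\geq1-t\qquad(x,w\in S,\ t\geq0).
\end{equation}
For $e\in S(X)$, $w\in S$ and $u\geq0$ we put
$$\rho(e,w,u)=\tfrac12\big(\|e+uw\|+\|e-uw\|\big)-1\in[0,\Lambda u].$$
By \eqref{e depth}, a chord through $tw$ has length at least $2(1-t)$. This bound improves when $\rho$ is small.

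\begin{lemma}\label{l chord}
Let $w\in S$, $0<t<1$, $e\in S(X)$ and $A,B>0$, with $tw+Ae\in S$ and $tw-Be\in S$. If $0\le u\max\{A,B\}\le t$, then
$$A+B\geq2(1-t)\big(1+u-\rho(e,w,u)\big).$$
\end{lemma}

\begin{proof}
We have $1=j(tw+Ae)\le t-uA+A\|e+uw\|$, that is, $(1-t)/A\le\|e+uw\|-u$. Likewise $(1-t)/B\le\|e-uw\|-u$. Therefore
$$\frac{4(1-t)}{A+B}\le\frac{1-t}A+\frac{1-t}B\le2\big(1+\rho(e,w,u)-u\big).$$
Now use $1/(1+z)\geq1-z$ for $z>-1$.
\end{proof}

Let $S\subseteq X$ and $S'\subseteq Y$ be $\Lambda$-spheres. An \emph{$\eps$-correspondence} is a set $\cR\subseteq S\times S'$ which projects onto both factors and satisfies
$$\big|\,\|x'-y'\|-\|x-y\|\,\big|\le\eps\qquad\big((x,x'),(y,y')\in\cR\big).$$
For $\emptyset\ne\cW\subseteq\cR$ and $t,t'\in\mathbb R$ we define the \emph{defect}
$$M_\cW(t,t')=\sup\Big\{\big|\,\|x'-t'w'\|-\|x-tw\|\,\big|:\ (x,x')\in\cR,\ (w,w')\in\cW\Big\}.$$
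This function is $\Lambda$-Lipschitz in each variable, and
\begin{equation}\label{e M}
\begin{gathered}
M_\cW\le M_\cR,\qquad M_\cW(1,1)\le\eps,\qquad M_\cW(0,0)=M_\cR(0,0)\le\Lambda-1,\\
M_\cR(u,u)=u\,M_\cR(1/u,1/u)\qquad(u>0).
\end{gathered}
\end{equation}

\subsection{Chains of chords}

Fix $(w,w')\in\cW$ and $(t,t')$ such that $tw$ and $t'w'$ are interior points of the two bodies. Let $(S_n,w_n,t_n)$ be $(S,w,t)$ for even $n$ and $(S',w',t')$ for odd $n$.

Starting from a pair $(p_0,p_0')\in\cR$ we construct a \emph{chain} of points $p_n\in S_n$, $p_n'\in S_{n+1}$. The point $p_{n+1}$ is the other end of the chord of $S_{n+1}$ which starts at $p_n'$ and passes through $t_{n+1}w_{n+1}$. The point $p_{n+1}'$ is any point which $\cR$ relates to $p_{n+1}$. There are unit vectors $e_n$ and positive numbers $A_n,B_n$ with
$$p_n=t_nw_n+A_ne_n,\qquad p_n'=t_{n+1}w_{n+1}-B_ne_{n+1}.$$
We set
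$$\delta_n=B_n-A_n,\qquad H_n=A_n+B_n,\qquad\rho_n(u)=\rho(e_n,w_n,u).$$
If $\Phi$ is a function of two variables, $\Phi^{[n]}(h,k)$ denotes the mean of its values at the two points $(t,t')\pm(h,k)$ when $n$ is even, and at $(t,t')\pm(k,h)$ when $n$ is odd.

\begin{lemma}\label{l chain}
For all $n\geq0$ and $h,k\geq0$ we have $\delta_0-n\eps\le\delta_n\le M_\cW(t,t')$ and
\begin{equation}\label{e step}
B_n\,\rho_{n+1}(k/B_n)-A_n\,\rho_n(h/A_n)\le M_\cW^{[n]}(h,k)-\delta_n .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound for $\delta_n$ holds by definition. The lower bound follows from
$$A_{n+1}+B_n=\|p_{n+1}-p_n'\|\le\|p_{n+1}'-p_n\|+\eps\le B_{n+1}+A_n+\eps .$$
The mean of the two numbers
$$\|p_n'-(t_{n+1}\pm k)w_{n+1}\|-\|p_n-(t_n\pm h)w_n\|$$
equals $B_n(1+\rho_{n+1}(k/B_n))-A_n(1+\rho_n(h/A_n))$, and it is at most $M_\cW^{[n]}(h,k)$.
\end{proof}

\subsection{The comparison functions}

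For $1<b\le2$ and $\lambda\geq0$ we define
$$W_{b,\lambda}(t,t')=\Big(b^2(t'-t)^2+\lambda^2\big(1-\tfrac14(t+t')^2\big)\Big)^{1/2}\qquad(t,t'\in[-1,1]).$$

\begin{lemma}\label{l touch}
Let $J=[0,1]$, or let $J=[-1,1]$ and assume $M_\cW(-1,-1)\le\eps$. There is a least $\lambda\geq0$ such that $M_\cW\le W_{b,\lambda}+\eps$ on $J^2$. If this $\lambda$ is positive, equality holds at some $(t,t')\in J^2$ with $|t+t'|<2$.
\end{lemma}

\begin{proof}
With $m=(t+t')/2$, the Lipschitz property gives $M_\cW-\eps\le2\Lambda(1-|m|)$ on $J^2$. Thus $\lambda=2\Lambda$ is admissible, and the set of admissible values is closed. Suppose its minimum $\lambda$ is positive. The same bound gives $M_\cW-\eps\le W_{b,\lambda/2}$ wherever $|m|>m_0$, for some $m_0<1$. If there were no point of equality in the compact set $\{|m|\le m_0\}$, we could decrease $\lambda$.
\end{proof}

Given $\lambda>0$ and a point $(t,t')\in[-1,1]^2$ with $0\le t+t'<2$, we shall use the notation $W=W_{b,\lambda}$ and
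\begin{equation}\label{e notation}
\begin{gathered}
m=\frac{t+t'}2,\qquad\sigma=t'-t,\qquad r=\frac{1-m^2}2,\qquad\delta=W(t,t')=\sqrt{b^2\sigma^2+2\lambda^2r},\\
g=\frac{\sigma m}{4r},\qquad d=\frac\delta{4br},\qquad\gamma=\frac{b^2\lambda^2r}{\delta^2}.
\end{gathered}
\end{equation}
We also introduce the quadratic forms
$$Q_n(h,k)=\big(k-h+(-1)^ng(h+k)\big)^2-d^2(h+k)^2=\alpha_nh^2-2\beta hk+\alpha_{n+1}k^2,$$
where $\alpha_n=(1-(-1)^ng)^2-d^2$ and $\beta=1-g^2+d^2$. Note that $\beta^2-\alpha_0\alpha_1=4d^2$.

\begin{lemma}\label{l barrier}
Let $h,k\geq0$ be such that the two points defining $W^{[n]}(h,k)$ lie in $[-1,1]^2$. Then the following hold:
\begin{enumerate}[$(a)$]
\item $W^{[n]}(h,k)\le\delta+b^2(k-h)^2/(2\delta)$;
\item if $h+k\le r$ and $|k-h|\le\delta/8$, then $W^{[n]}(h,k)\le\delta+\xi\gamma\,Q_n(h,k)/\delta$ for some $\xi\in[1,4/3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
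By symmetry we may take $n=0$. We have $W(t\pm h,t'\pm k)^2=\delta^2\pm2L+E$, where
$$L=b^2\sigma(k-h)-\tfrac12\lambda^2m(h+k),\qquad E=b^2(k-h)^2-\tfrac14\lambda^2(h+k)^2.$$
Concavity of the square root gives $W^{[0]}(h,k)\le\sqrt{\delta^2+E}$, whence $(a)$.

Expanding, and using $m^2=1-2r$, we find $\delta^2E-L^2=2b^2\lambda^2r\,Q_0(h,k)$. Thus
$$W(t\pm h,t'\pm k)^2=(\delta\pm L/\delta)^2+2\gamma Q_0(h,k).$$
Under the hypotheses of $(b)$, $|L|\le b\delta|k-h|+\lambda^2r/2\le\delta^2/2$. Apply the inequality $\sqrt{x^2+y}\le x+y/(2x)$ with $x=\delta\pm L/\delta>0$ and take the mean. This gives $(b)$ with $\xi=(1-L^2/\delta^4)^{-1}$.
\end{proof}

\section{Stability in Tingley's problem for arbitrary Banach spaces}

Both main theorems rest on the next proposition. It says that a comparison function can touch the defect from above only if $\lambda$ is small in terms of $\eps$.

\begin{proposition}\label{p key}
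For every $C_0\geq1$ there are $\theta=\theta(C_0)\in(0,1/100)$ and $c=c(C_0)>0$ with the following property. Put $b=1+\theta$ and $\Lambda=1+\theta^2$. Let $\cR$ be an $\eps$-correspondence between two $\Lambda$-spheres, where $\eps\geq0$, let $\emptyset\neq\cW\subseteq\cR$, and write $M=M_\cW$. Let $\lambda>0$, let $J$ be $[0,1]$ or $[-1,1]$, and suppose that:
\begin{enumerate}[$(a)$]
\item $M\le W_{b,\lambda}+\eps$ on $J^2$, with equality at a point $(t,t')$ such that $0\le t+t'<2$;
\item $M(u,u)\le C_0\big(\lambda|1-u|^{1/2}+\eps\big)$ for $0\le u\le2$;
\item if $J=[0,1]$, then $M(0,0)\le\theta\lambda/4$.
\end{enumerate}
Then $\lambda\le3$ and $\eps\geq c\,\lambda^4/\log^2(10/\lambda)$.
\end{proposition}

\begin{proof}
We use the notation \eqref{e notation} at the point $(t,t')$, and we fix
$$s=\frac1{2000\,C_0},\qquad\theta=(10^{-5}s)^2,\qquad a=1-\frac\Lambda b\geq0.9\,\theta,\qquad K_2=\frac{5000}s\Big(2+\frac{88}{a^5}\Big).$$
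Three further constants $c_1,K_1,\eta_0$, depending only on $C_0$, will be chosen in this order. The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $C_0$, and never on the choice of $\eta_0$.

The plan is as follows. The point $(t,t')$ determines a critical length $H$. In Step 3 we show that along a chain the numbers $H_n$ exceed $H$, on average, by a definite proportion. In Steps 5 and 6 we show that such an excess forces $\rho_n$ to become negative, unless the errors accumulated along the chain are large.\smallskip

\emph{Step 1. The point of contact.} We have $(1-m)/2\le r\le1-m$ and $b|\sigma|\le\delta$. Since $\delta+\eps=M(t,t')\le\eps+2\Lambda(1-m)$, we get
\begin{equation}\label{e sizes}
\delta\le2\Lambda(1-m)\le5r,\qquad\lambda^2\le\frac{\delta^2}{2r}\le\frac52\,\delta\le13r .
\end{equation}
In particular $\lambda\le3$, and $\ell:=\log(10/\lambda)\geq1$. Moreover
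\begin{equation}\label{e upper edge}
1-\max\{t,t'\}=1-m-|\sigma|/2\geq a(1-m)\geq ar .
\end{equation}
Next, by $(a)$,
$$\delta+\eps\le M(m,m)+\Lambda|\sigma|\le\lambda\sqrt{2r}+\eps+(1-a)\delta,$$
so that $a\delta\le\lambda\sqrt{2r}$ and $b|\sigma|\le\delta\sqrt{1-a^2}$. Together with \eqref{e sizes} this gives
\begin{equation}\label{e gd}
a^2/2\le\gamma\le1,\qquad|g|\le(1-a^2/2)\,md,\qquad d+|g|\le(1+m)d\le1-a .
\end{equation}
Consequently $a\le\alpha_n\le4$ and $1\le\beta\le1+d-|g|$. Define $H=2br\beta$ and $\chi=\sqrt{\alpha_0\alpha_1}/\beta>0$. Then
\begin{equation}\label{e H}
1-\chi^2=\frac{\delta^2}{H^2},\qquad2r\le H\le2br+\frac\delta2-\frac{m|\sigma|}2\le5r .
\end{equation}

If $\min\{t,t'\}<0$, then $|t|+|t'|=|\sigma|$, and $\delta\le M(0,0)+\Lambda|\sigma|\le\theta^2+(1-a)\delta$. Hence
\begin{equation}\label{e negative}
\Lambda(|t|+|t'|)\le\delta\le2\theta\qquad\hbox{if }\min\{t,t'\}<0 .
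\end{equation}

Put $v=r$ if $m\geq3/4$, and $v=\delta$ if $m<3/4$. In the second case $\delta^2\geq7\lambda^2/16$. By \eqref{e sizes}, in both cases
\begin{equation}\label{e v}
\lambda^2/13\le v\le5r,\qquad v^2(1+\delta/r^2)\geq2\lambda^2/5 .
\end{equation}
We claim that
\begin{equation}\label{e room}
\hbox{$t$ and $t'$ are at distance $\gtrsim v$ from both ends of $J$.}
\end{equation}
For the right end this follows from \eqref{e upper edge}. For the end $-1$ use $1+\min\{t,t'\}\geq1-\max\{t,t'\}$. Now let $J=[0,1]$. If $m\geq3/4$, then $\min\{t,t'\}\geq1/2$. If $m<3/4$, then $(c)$ gives $\delta\le\theta\lambda/4+\Lambda(2\min\{t,t'\}+|\sigma|)$, and so $2\Lambda\min\{t,t'\}\geq a\delta-\theta\lambda/4\geq\theta\delta/2$. This proves \eqref{e room}.\smallskip

\emph{Step 2. A chain.} Let $0<\eta_0\le\theta/9$ and set $\eta=\eta_0\delta\lambda^2\le\theta\delta$. Put
$$N_1=\lceil K_1\ell r/\delta\rceil,\qquad N_2=\lceil K_2r/\delta\rceil,\qquad N=(N_1+N_2)\big(\lceil\log_2(5/r)\rceil+2\big).$$
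By \eqref{e sizes}, $N\lesssim\ell^2r/\delta$. If $N\eps>\eta/2$, then
$$\eps\gtrsim\frac{\eta_0\delta^2\lambda^2}{r\ell^2}\geq\frac{2\eta_0\lambda^4}{\ell^2},$$
which is the desired conclusion. So we assume that $N\eps\le\eta/2$, and we shall reach a contradiction if $\eta_0$ is small enough.

Since $M(t,t')\geq\delta$ and the hypotheses are symmetric in the two spaces, we may suppose that there are $(w,w')\in\cW$ and $(p_0,p_0')\in\cR$ with
$$\|p_0'-t'w'\|-\|p_0-tw\|\geq\delta-\eta/2 .$$
By \eqref{e upper edge} and \eqref{e negative}, $tw$ and $t'w'$ are interior points, so we can form a chain starting at $(p_0,p_0')$. Lemma \ref{l chain} and \eqref{e depth}, \eqref{e upper edge}, \eqref{e negative} give
\begin{equation}\label{e chain}
|\delta_n-\delta|\le\eta,\qquad A_n\geq ar,\qquad H_n\le5\qquad(0\le n\le N).
\end{equation}
For these $n$, whenever the two points defining $W^{[n]}(h,k)$ lie in $J^2$, \eqref{e step} and $(a)$ yield
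\begin{equation}\label{e stepW}
B_n\,\rho_{n+1}(k/B_n)-A_n\,\rho_n(h/A_n)\le W^{[n]}(h,k)-\delta+2\eta .
\end{equation}

\emph{Step 3. The chords are long on average.} We claim that, for $n\le N$ and for every non-empty interval of integers $I\subseteq[0,N]$,
\begin{equation}\label{e long}
H_n\geq H-7\theta r,\qquad\sum_{n\in I}(H_n-H)_+\geq r\Big(\frac{s|I|}{25}-\frac{4r}\delta\Big).
\end{equation}
If $\min\{t,t'\}<0$, then \eqref{e H} and \eqref{e negative} give $H_n\geq2-2\theta$ and $H\le1+2\theta$. Hence $H_n-H\geq r$, and the claim holds.

Assume from now on in this step that $t,t'\geq0$. Then $H_n=2A_n+\delta_n\geq2(1-t_n)+\delta-5\theta r$. Since $2(1-m)-2r=(1-m)^2$, \eqref{e H} gives
$$H_n-H\geq(1-m)^2+(-1)^n\sigma+\frac\delta2+\frac{m|\sigma|}2-7\theta r .$$
As $|\sigma|\le\delta$ and $|\sigma|\le2(1-m)$, the first inequality in \eqref{e long} follows. Also, the mean of two consecutive values of $H_n-H$ is at least $(1-m)^2+\delta/2-7\theta r$. If $m<3/4$ or $\delta\geq sr/10$, this is at least $sr/25$. In that case the sum in \eqref{e long} is at least $(|I|-1)sr/25$, which suffices because $4r/\delta\geq4/5$.

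There remains the case $m\geq3/4$, $\delta<sr/10$. Here $t_n\geq1/2$ and $1-t_n\geq(1-s/20)r$. By \eqref{e depth}, $y_n:=H_n/(2r)\geq1$. We first show that
\begin{equation}\label{e coarse}
B_n\rho_{n+1}(s)-A_n\rho_n(s)\le20\,C_0\,\delta z^2,\qquad\hbox{where }z=sH_n/r=2sy_n .
\end{equation}
Take $h=sA_n$ and $k=sB_n$, so that $k-h=s\delta_n$. If $z\le1/2$, then $h,k\le r/2$ and \eqref{e stepW} applies. By Lemma \ref{l barrier}$(a)$, the left side of \eqref{e coarse} is at most $\delta s^2+2\eta\le3\delta s^2\le\delta z^2$.

If $z>1/2$, consider either of the two points defining $M^{[n]}(h,k)$. The mean of its coordinates is $u=m\pm sH_n/2\in[0,2]$, and $|1-u|\le2r+zr/2\le5zr$. Its coordinates differ by at most $|\sigma|+s\delta_n$. By $(b)$ and \eqref{e sizes}, the value of $M$ at this point is at most
$$C_0\big(\lambda\sqrt{5zr}+\eps\big)+\Lambda(|\sigma|+s\delta_n)\le C_0\delta\big(\sqrt{5z/2}+3\big)\le20\,C_0\,\delta z^2 .$$
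So \eqref{e coarse} follows from \eqref{e step}.

Abbreviate $\rho_n=\rho_n(s)\in[0,1]$, and divide \eqref{e coarse} by $B_n\in[ry_n,2ry_n]$. Since $\delta_n\geq\delta/2$, we obtain
$$\rho_{n+1}-\rho_n+\frac\delta{4r}\,\frac{\rho_n}{y_n}\le80\,C_0s^2\,\frac\delta r\,y_n\le\frac\delta{4r}\cdot\frac s4\,y_n .$$
Summation gives $\sum_I\rho_n/y_n\le4r/\delta+(s/4)\sum_Iy_n$. Put $Z=\sum_I(y_n-1)\geq0$. As $\rho_n\le\rho_n/y_n+(y_n-1)$, it follows that
\begin{equation}\label{e sum rho}
\sum_{n\in I}\rho_n\le\frac{4r}\delta+\frac{s|I|}4+2Z .
\end{equation}
On the other hand, Lemma \ref{l chord}, applied to the chord $[p_{n-1}',p_n]$, gives
$$\frac{A_n+B_{n-1}}{2r}\geq(1-s/20)(1+s-\rho_n)\geq1+0.9s-\rho_n .$$
Summing over all $n\in I$ except the first, we get $|I|+Z\geq(|I|-1)(1+0.9s)-\sum_I\rho_n$. With \eqref{e sum rho} this yields $3Z\geq0.65\,s|I|-2-4r/\delta$, and therefore $Z\geq s|I|/5-2r/\delta$. Finally $H/(2r)\le1+s/10$ by \eqref{e H}. Hence $\sum_I(H_n-H)\geq2r(s|I|/10-2r/\delta)$, and \eqref{e long} is proved.\smallskip

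\emph{Step 4. Choice of a piece of the chain.} By \eqref{e chain} and \eqref{e long}, $r\le H_n\le5$ for $n\le N$. Split $[0,N)$ into $\lceil\log_2(5/r)\rceil+2$ consecutive blocks of length $N_1+N_2$. There must be a block on which the maximum of $H_n$ is at least half of the maximum on the preceding block. Let $H^*$ be the maximum on this block, attained at the index $n_2-1$, and put $n_1=n_2-N_2$, $n_0=n_1-N_1$. Then
$$H_{n_2-1}=H^*,\qquad H_n\le2H^*\quad(n_0\le n<n_2).$$
Let $\bar u=c_1v/H^*$. By \eqref{e v}, $c_1\lambda^2/65\le\bar u\le5c_1$. Define
\begin{align*}
u_n&=\bar u\,(1+a^2d/4)^{n-n_1}&&(n_0\le n\le n_1),\\
u_{n+1}&=u_n\Big(\frac{\alpha_nA_n}{\alpha_{n+1}B_n}\Big)^{1/2}&&(n_1\le n<n_2),
\end{align*}
and put $h_n=A_nu_n$, $k_n=B_nu_{n+1}$ for $n_0\le n<n_2$.

For $n\geq n_1$ the numbers $\alpha_nu_n^2$ decrease. Hence $u_n\le2\bar u/\sqrt a$ throughout, and $h_n+k_n\le4c_1v/\sqrt a$. For $n<n_1$ we have
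\begin{equation}\label{e k-h}
0\le k_n-h_n=\delta_nu_n+\tfrac14a^2dB_nu_n\le2\delta\bar u+\tfrac14a^2d\,(h_n+k_n).
\end{equation}
For $n\geq n_1$ we have $(k_n/h_n)^2=\alpha_nB_n/(\alpha_{n+1}A_n)$, where $|\alpha_0-\alpha_1|=4|g|\le\delta/r$ and $1\le B_n/A_n\le1+2\delta/(ar)$. In both ranges, therefore, $|k_n-h_n|\le C(a)\,c_1\delta$, with $C(a)$ depending only on $a$.

In view of \eqref{e room}, we can now fix $c_1<1/5$ so small that \eqref{e stepW} and Lemma \ref{l barrier}$(b)$ apply to every pair $(h_n,k_n)$. Thus, for $n_0\le n<n_2$ and some $\xi_n\in[1,4/3]$,
\begin{equation}\label{e fine}
B_n\rho_{n+1}(u_{n+1})-A_n\rho_n(u_n)\le\xi_n\gamma\,Q_n(h_n,k_n)/\delta+2\eta .
\end{equation}
Since $\delta/(5r)\le d\le1$ and $\log(1/\bar u)\lesssim\ell$, we can next fix $K_1$ so large that $u_{n_0}\le\bar u^2$.\smallskip

\emph{Step 5. The second difference becomes of order $\bar u^2$.} Let $n_0\le n<n_1$. For $0\le\tau<1$ and real $x,y$ one has $(x+\tau y)^2-y^2\le x^2/(1-\tau^2)$. By \eqref{e gd} and \eqref{e k-h}, it follows that
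$$Q_n(h_n,k_n)\le\Big(2\delta\bar u+\big(1-\tfrac14a^2\big)d\,(h_n+k_n)\Big)^2-d^2(h_n+k_n)^2\le\frac{16\,\delta^2\bar u^2}{a^2}.$$
Put $P=44\bar u^2/a^2+4\eta/\delta$. The right side of \eqref{e fine} is then at most $\delta P/2\le(B_n-A_n)P$. So $\rho_n(u_n)\le P$ implies $\rho_{n+1}(u_{n+1})\le P$. Since $\rho_{n_0}(u_{n_0})\le\Lambda\bar u^2\le P$, induction gives
\begin{equation}\label{e start}
\rho_{n_1}(\bar u)\le44\,\bar u^2/a^2+4\eta/\delta .
\end{equation}

\emph{Step 6. The contradiction.} For $n\geq n_1$ put
$$\kappa_n=\frac{\rho_n(u_n)}{\alpha_nu_n^2}\geq0,\qquad\nu_n=\alpha_nA_nu_n^2,\qquad\varphi_n=\chi H_n-2\sqrt{A_nB_n}.$$
Let $n_1\le n<n_2$. By the choice of $u_{n+1}$ we also have $\nu_n=\alpha_{n+1}B_nu_{n+1}^2$. Hence $\alpha_nh_n^2=\nu_nA_n$ and $\alpha_{n+1}k_n^2=\nu_nB_n$, so that $Q_n(h_n,k_n)=\nu_n\varphi_n/\chi$. After division by $\nu_n$, \eqref{e fine} reads
\begin{equation}\label{e kappa}
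\kappa_{n+1}-\kappa_n\le\frac\gamma{\chi\delta}\,\xi_n\varphi_n+\frac{2\eta}{\nu_n}.
\end{equation}
Moreover, because $N_2\lesssim r/\delta$,
\begin{equation}\label{e nu}
\nu_n\geq a^2r\,\bar u^2\Big(1+\frac{2\delta}{ar}\Big)^{-N_2}\gtrsim r\bar u^2 .
\end{equation}

We now estimate $\varphi_n$. By \eqref{e H} and $4A_nB_n=H_n^2-\delta_n^2$,
$$\Delta_n:=\varphi_n\cdot\big(\chi H_n+2\sqrt{A_nB_n}\,\big)=\delta_n^2-\delta^2\frac{H_n^2}{H^2}\le\delta^2\Big(b^2-\frac{H_n^2}{H^2}\Big).$$
By \eqref{e long}, $H_n/H\geq1-7\theta/2$, and so $\Delta_n\le10\,\theta\delta^2$. If $\chi\geq1/2$, this gives $\varphi_n\le20\,\theta\delta^2/r$. If $\chi<1/2$, then $\delta\geq r$ by \eqref{e H}, and $\varphi_n\le\sqrt{(\Delta_n)_+}\le4\sqrt\theta\,\delta$. In either case $\varphi_n\le4\sqrt\theta\,\delta^2/r$. When $H_n\geq bH$ we have the better bound
$$\varphi_n\le\frac{\Delta_n}{2H_n}\le-\frac{\delta^2}{2H^2}(H_n-bH)\le-\frac{\delta^2}{50r^2}(H_n-bH).$$
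Since $bH-H\le5\theta r$ and $1\le\xi_n\le4/3$, the two bounds combine to give
$$\xi_n\varphi_n\le\frac{\delta^2}{r^2}\Big(7\sqrt\theta\,r-\frac{(H_n-H)_+}{50}\Big).$$

Sum this over $I=[n_1,n_2)$. The quantity $\sum_I(H_n-H)_+$ is bounded below by \eqref{e long}, and also by $H^*-5r$; we use the mean of these two lower bounds. As $7\sqrt\theta\le s/5000$, $N_2\geq K_2r/\delta$ and $\delta\le5r$, we obtain
$$\sum_{n\in I}\xi_n\varphi_n\le-\delta\Big(\frac{sK_2}{5000}-1+\frac{\delta H^*}{100r^2}\Big)=-\delta\Big(\frac{88}{a^5}+1+\frac{\delta H^*}{100r^2}\Big).$$
We have $\gamma/\chi\geq a^2/2$ by \eqref{e gd}, and $\kappa_{n_1}\le44/a^3+4\eta/(a\delta\bar u^2)$ by \eqref{e start}. Summing \eqref{e kappa} and using \eqref{e nu}, we find
$$0\le\kappa_{n_2}\le-\frac{a^2}2\Big(1+\frac{\delta H^*}{100r^2}\Big)+C'\frac\eta{\delta\bar u^2},$$
where $C'$ depends only on $C_0$ and not on $\eta_0$. Since $H^*\le5$, this and \eqref{e v} give
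$$\eta_0\lambda^2=\frac\eta\delta\gtrsim\frac{v^2}{(H^*)^2}\Big(1+\frac{\delta H^*}{r^2}\Big)\gtrsim v^2\Big(1+\frac\delta{r^2}\Big)\gtrsim\lambda^2 .$$
This is false when $\eta_0$ is small enough, and the proof is complete.
\end{proof}

When $\cW=\cR$, hypothesis $(b)$ is a consequence of $(a)$. This leads to the following estimate.

\begin{proposition}\label{p radial}
There are absolute constants $\Lambda_1>1$ and $C_1\geq1$ such that every $\eps$-correspondence $\cR$ between two $\Lambda_1$-spheres, with $0\le\eps\le3$, satisfies
$$M_\cR(u,u)\le C_1\big(M_\cR(0,0)+\omega(\eps)\big)|1-u|^{1/2}+2\eps\qquad(0\le u\le2).$$
\end{proposition}

\begin{proof}
Let $\theta=\theta(2)$, $\Lambda_1=1+\theta^2$ and $b=1+\theta$. Let $\lambda$ be given by Lemma \ref{l touch} for $\cW=\cR$ and $J=[0,1]$. Then $M_\cR(u,u)\le\lambda\sqrt{1-u^2}+\eps$ on $[0,1]$. By \eqref{e M}, $M_\cR(u,u)\le\lambda\sqrt{u^2-1}+2\eps$ on $[1,2]$. Therefore
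$$M_\cR(u,u)\le2\big(\lambda|1-u|^{1/2}+\eps\big)\qquad(0\le u\le2),$$
and it remains to bound $\lambda$. If $\lambda\le4M_\cR(0,0)/\theta$ we are done. Otherwise $\lambda>0$ and Proposition \ref{p key} applies with $C_0=2$. It gives $\eps>0$ and $c\lambda^4\le\eps\log^2(10/\lambda)$. Thus either $\lambda\le\eps\le3\,\omega(\eps)$, or $\eps<\lambda\le3$ and $c\lambda^4\le\omega(\eps)^4$.
\end{proof}

To pass from distances to additivity we need an approximate Mazur--Ulam theorem. The argument is the reflection method of Vogt and V\"ais\"al\"a \cite{Vogt,Vai}, of which quantitative forms appear in \cite{Gev,Gor}. We prove the version that we use.

\begin{lemma}\label{l MU}
Let $\mu\in(0,1]$. Let $F:X\to Y$ and $G:Y\to X$ be positively homogeneous, norm preserving maps such that, for all $x,y\in X$ and $z\in Y$,
$$\big|\,\|Fx-Fy\|-\|x-y\|\,\big|\le\mu\max\{\|x\|,\|y\|\},\qquad\|FGz-z\|\le\mu\|z\| .$$
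Then $\|F(x+y)-Fx-Fy\|\le C\mu\log(10/\mu)$ for all $x,y\in X_1$, with $C$ absolute.
\end{lemma}

\begin{proof}
The hypotheses imply that $G$ satisfies the first inequality with $3\mu$ in place of $\mu$, and that $\|GFx-x\|\le2\mu\|x\|$. Fix $x,y\in X_1$ and put
$$p=\tfrac12(x+y),\qquad Rz=x+y-z,\qquad R'z=Fx+Fy-z,\qquad V=GR'FR .$$
The maps $R$ and $R'$ are isometric involutions which change norms by at most $2$. Hence there is an absolute multiple $\mu'\geq\mu$ of $\mu$ such that, for all $z,z'$ within distance $5$ of $x$,
$$\big|\,\|Vz-Vz'\|-\|z-z'\|\,\big|\le\mu',\qquad\|VRVz-Rz\|\le\mu',\qquad\|Vx-x\|\le\mu',$$
and such that
$$\|F(x+y)-Fx-Fy\|=\|R'Fp-Fp\|\le\|Vp-p\|+\mu' .$$
The left side is at most $4$, so we may assume $\mu'\le1/4$.

Let $z_i=V^ip$, and let $1\le n\le1/(4\mu')$. Each application of $V$ increases the distance to $x$ by at most $2\mu'$. So $\|z_i-x\|\le2$ for $i\le2n$, and the points $Rz_i$ and $V^iRz_n$ ($i\le n$) lie within distance $5$ of $x$. Induction on $i$ gives $\|V^iRz_n-Rz_{n-i}\|\le2i\mu'$ for $i\le n$. As $Rz_0=p$, we get
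$$\|z_{2n}-p\|\geq\|V^nz_n-V^nRz_n\|-2n\mu'\geq2\|z_n-p\|-3n\mu' .$$
Thus $d_n=\|z_n-p\|/n$ satisfies $d_n\le d_{2n}+3\mu'/2$, and $d_{2n}\le3/(2n)$. Use this for $n=1,2,4,\ldots,2^k$, where $2^k$ is the largest power of $2$ not exceeding $1/(4\mu')$. We obtain $\|Vp-p\|=d_1\le12\mu'+3(k+1)\mu'/2$, as required.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t main}
There is an absolute constant $C$ with the following property. Let $X$ and $Y$ be real Banach spaces, let $0<\eps\le1$, and let $f:S(X)\to S(Y)$ satisfy
$$\big|\,\|f(x)-f(y)\|-\|x-y\|\,\big|\le\eps\qquad(x,y\in S(X)).$$
Suppose that for each $z\in S(Y)$ there is $x\in S(X)$ with $\|f(x)-z\|\le\eps$. Then the radial extension $F$ of $f$ satisfies, for all $x,y\in X$:
\begin{enumerate}[$(a)$]
\item $\big|\,\|Fx-Fy\|-\|x-y\|\,\big|\le C\eps^{1/4}\log^{1/2}(10/\eps)\,\max\{\|x\|,\|y\|\}$;
\item $\|F(x+y)-Fx-Fy\|\le C\eps^{1/4}\log^{3/2}(10/\eps)\,\max\{\|x\|,\|y\|\}$.
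\end{enumerate}
In particular, if $f$ is a surjective isometry, then $F$ is a surjective real linear isometry.
\end{theorem}

\begin{proof}
The set $\cR=\{(x,x')\in S(X)\times S(Y):\|f(x)-x'\|\le\eps\}$ is a $3\eps$-correspondence which contains the graph of $f$, and $M_\cR(0,0)=0$. If $0<\|y\|\le\|x\|$ and $u=\|y\|/\|x\|$, the left side of $(a)$ is at most $\|x\|M_\cR(u,u)$. It vanishes if $y=0$. So $(a)$ follows from Proposition \ref{p radial}.

Choose $f_1:S(Y)\to S(X)$ with $\|f(f_1(z))-z\|\le\eps$, and let $G$ be its radial extension. By $(a)$, the inequalities assumed in Lemma \ref{l MU} hold with an absolute multiple $\mu\geq\eps$ of $\omega(\eps)$. If $\mu\le1$, the lemma and homogeneity give $(b)$. If $\mu>1$, then $(b)$ is trivial after enlarging $C$.

For a surjective isometry, $(a)$ and $(b)$ hold for every $\eps\in(0,1]$. Hence the surjective, positively homogeneous map $F$ is isometric and additive.
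\end{proof}

The second main result concerns exact isometries. There is no distinguished centre in this setting, and the case $J=[-1,1]$ of Proposition \ref{p key} is used to produce one.

\begin{theorem}\label{t bodies}
There is an absolute constant $\Lambda_0>1$ with the following property. Let $X$ and $Y$ be real Banach spaces, and let $K$ and $K'$ be closed convex sets with
$$X_1\subseteq K\subseteq\Lambda_0X_1,\qquad Y_1\subseteq K'\subseteq\Lambda_0Y_1 .$$
Then every surjective isometry $f:\partial K\to\partial K'$ extends to a surjective affine isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof}
Let $\Lambda_1$ and $C_1$ be as in Proposition \ref{p radial}. Put $\theta=\theta(C_1)$ and $\Lambda=\min\{\Lambda_1,1+\theta^2\}$.

We first change the origins. Radial projection turns $f$ into a bijection $f_0:S(X)\to S(Y)$ which changes distances by at most $4(\Lambda_0-1)$. Fix $e\in S(X)$, let $v_\pm$ be the points of $\partial K$ on the rays through $\pm e$, and put
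$$o=\tfrac12(v_++v_-),\qquad o'=\tfrac12\big(f(v_+)+f(v_-)\big).$$
Theorem \ref{t main}$(b)$, applied to $f_0$ and the vectors $e,-e$, bounds $\|f_0(e)+f_0(-e)\|$. It follows that $\|o\|,\|o'\|\le\tau$, where $\tau$ depends only on $\Lambda_0$ and tends to $0$ as $\Lambda_0\to1$. Choose $\Lambda_0>1$ so that $\tau<1$ and $(\Lambda_0+\tau)/(1-\tau)\le\Lambda$. Replace the bodies by $(K-o)/(1-\tau)$ and $(K'-o')/(1-\tau)$, and change $f$ accordingly. We may thus assume that $f:S\to S'$ is a surjective isometry between $\Lambda$-spheres, and that there is $w$ with $\pm w\in S$ and $f(-w)=-f(w)$.

Let $\cR$ be the graph of $f$, which is a $0$-correspondence, and let $\cW=\{\pm(w,f(w))\}$. Then $M_\cW(-t,-t')=M_\cW(t,t')$, and in particular $M_\cW(-1,-1)=0$. Let $\lambda$ be given by Lemma \ref{l touch} for $J=[-1,1]$ and $b=1+\theta$. We have $M_\cR(0,0)=M_\cW(0,0)\le\lambda$. Proposition \ref{p radial} therefore gives
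\begin{equation}\label{e last}
M_\cW(u,u)\le M_\cR(u,u)\le C_1\lambda|1-u|^{1/2}\qquad(0\le u\le2).
\end{equation}
Suppose that $\lambda>0$. By Lemma \ref{l touch} and the symmetry of $M_\cW$, there is a point of contact with $0\le t+t'<2$. Then Proposition \ref{p key} applies with $C_0=C_1$ and $\eps=0$, and its conclusion is absurd. Hence $\lambda=0$.

By \eqref{e last}, the map $ux\mapsto uf(x)$ ($u\geq0$, $x\in S$) is an isometry from $X$ onto $Y$ which fixes $0$. It is linear by the Mazur--Ulam theorem. Undoing the change of origins gives the required affine extension.
\end{proof}

We record two consequences of the quantitative estimates. Recall that the Gromov--Hausdorff distance $d_{GH}$ between two bounded metric spaces is half the infimum of those $\eps$ for which there is an $\eps$-correspondence between them. For unit balls of Banach spaces it was studied in \cite{KaOs}.

\begin{corollary}\label{c GH}
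There is an absolute constant $C$ such that, for all real Banach spaces $X$ and $Y$,
$$d_{GH}(X_1,Y_1)\le C\,\omega\big(d_{GH}(S(X),S(Y))\big).$$
\end{corollary}

\begin{proof}
Let $2d_{GH}(S(X),S(Y))<\eps\le3$, and let $\cR$ be an $\eps$-correspondence between the spheres. Then $\{(ux,ux'):(x,x')\in\cR,\ 0\le u\le1\}$ is a correspondence between the balls with error at most $\sup_{0\le u\le1}M_\cR(u,u)$. Apply Proposition \ref{p radial} and let $\eps$ decrease to $2d_{GH}(S(X),S(Y))$.
\end{proof}

\begin{corollary}\label{c finite}
In the situation of Theorem \ref{t main}, suppose that $\dim X=n<\infty$, and put
$$\tau=C\,n(2+\log_2n)\,\eps^{1/4}\log^{3/2}(10/\eps).$$
Then there is a linear map $T:X\to Y$ with $\|f(x)-Tx\|\le\tau$ for all $x\in S(X)$. If $\tau+\eps<1$, then $T$ is bijective and $\|T\|\,\|T^{-1}\|\le(1+\tau)/(1-\tau)$.
\end{corollary}

\begin{proof}
Let $q=C\eps^{1/4}\log^{3/2}(10/\eps)$, let $(e_i)$ be an Auerbach basis of $X$, and define $Te_i=f(e_i)$. If $x=\sum x_ie_i\in S(X)$, then $\sum|x_i|\le n$. By Theorem \ref{t main}$(b)$, $\|F(x_ie_i)-x_iF(e_i)\|\le q|x_i|$. Add the vectors $x_ie_i$ in pairs, in $\lceil\log_2n\rceil$ rounds. Each round contributes an error of at most $q\sum|x_i|$, which proves the first assertion.

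If $\tau+\eps<1$, then $1-\tau\le\|Tx\|\le1+\tau$ on $S(X)$. Moreover every point of $S(Y)$ is within $\tau+\eps$ of the closed subspace $T(X)$. So $T(X)=Y$ by Riesz's lemma.
\end{proof}

Some dependence on the dimension is unavoidable in Corollary \ref{c finite}, so the approximate additivity in Theorem \ref{t main} cannot be replaced by closeness to a linear map. The example is a well-known one (compare \cite{Mat,Kal}). On the complex space $\ell_2$, which is a weakly compact JB$^*$-triple of rank one, let $f((x_k))=(x_k|x_k|^{i\eps})$, with zero coordinates left unchanged. This map and its inverse are $(1+\eps)$-Lipschitz. So $f$ is a bijection of the unit sphere which changes distances by at most $2\eps$. Suppose that a real linear map $T$ is within $D$ of $f$ on the sphere. For $x=n^{-1/2}\sum_{k\le n}\pm e_k$ we have $f(x)=\zeta x$ with $\zeta=n^{-i\eps/2}$. Averaging over the signs gives
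$$D^2\geq\frac1n\sum_{k\le n}\|Te_k-\zeta e_k\|^2\geq\big(|1-\zeta|-D\big)_+^2 .$$
Since $\zeta$ comes arbitrarily close to $-1$ as $n$ varies, $D\geq1$.\smallskip

The exponent in Theorem \ref{t main}$(a)$ cannot exceed $1$, because $F$ extends $f$. The constant $\Lambda_0$ produced by our proof is very close to $1$. Two questions are therefore left open.

\begin{problem}
What is the best exponent in Theorem \ref{t main}? Does Theorem \ref{t bodies} hold for all bounded convex bodies in infinite dimensional Banach spaces?
\end{problem}

\end{document}
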